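\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{On the gravitational radiation of timelike extremal cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed cosmic string of tension $\mu$ sweeps out a timelike extremal cylinder in $\R^{1+3}$ and emits gravitational waves with power $\Gamma G\mu^2$, where $\Gamma$ depends only on the shape of the motion. Casper and Allen conjectured in 1995 that, in the rest frame, $\Gamma$ has a positive lower bound, and that its minimum is about $39.003$. We disprove both conjectures: $\Gamma$ takes arbitrarily small values on smooth strings which never form cusps, never intersect themselves, and have any prescribed knot type. We also show that $\Gamma$ is positive for every closed string, so that its infimum is not attained.
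\end{abstract}

\maketitle

\section{Introduction}

This paper is about the gravitational waves emitted by a closed cosmic string. In the Nambu--Goto approximation such a string sweeps out a timelike extremal cylinder in Minkowski space $\R^{1+3}$, and in its rest frame it moves periodically. According to linearized gravity it radiates with mean power $\Gamma G\mu^2$, where $G$ is Newton's constant, $\mu$ is the tension, and the \emph{radiation rate} $\Gamma$ is invariant under dilations. This number sets the lifetime of the string, and enters the predictions for the gravitational wave background of a string network (see \cite{VS,An,BO}).

The rate was first computed for explicit families of strings in \cite{VV1,Bu,GV}, and a closed formula for polygonal strings was given in \cite{AC}. Allen, Casper and Ottewill \cite{ACO} minimized it within a special class, and found the value
\begin{equation}\label{aco}
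16\int_0^{2\pi}\frac{1-\cos x}{x}\,dx\approx 39.003 .
\end{equation}
Casper and Allen \cite{CA} then evaluated $\Gamma$ for more than eleven thousand non-self-intersecting strings produced by numerical fragmentation, and found no value below $40$. They made two conjectures: that in the rest frame $\Gamma$ is bounded below by a positive constant, and that the best constant is \eqref{aco}. We know of no earlier proof or disproof of either.

Our main result is that both conjectures are false. They fail even for smooth strings that remain embedded for all time, and in every knot type. They also fail for non-self-intersecting polygonal strings, the class used in \cite{CA}. Embeddedness matters physically, because a string that meets itself is expected to break up, and it is the more delicate part of the construction. In the other direction, we prove that no closed string has $\Gamma=0$, and that the first conjecture becomes true under a bound on total curvature.

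Our starting point is the approach of Jerrard, Novaga and Orlandi \cite{JNO} to the regularity of extremal cylinders. In the orthogonal gauge a string is the average of two travelling unit speed curves $a$ and $b$. It stays regular exactly when their tangent images are disjoint subsets of the sphere, a picture that goes back to \cite{KT}. It is shown in \cite{JNO} how to close up a curve with prescribed tangent image, by letting the tangent rest at suitable directions. This gives a large supply of globally regular strings (see also \cite{NT}).

We use the same disjointness to suppress radiation. The wave amplitude is a product of two oscillatory integrals, one for $a$ and one for $b$. When the tangent images are disjoint, in every direction at least one of the two phases is nonstationary, so high harmonics are negligible; this observation is familiar from the analysis of cusps \cite{DV}. Low harmonics can be removed by running through $a$ and $b$ coprime numbers of times. That device is due to Burden \cite{Bu}, whose curves are circles and therefore have intersecting tangent images. It is the interference by which equally spaced charges on a ring almost cease to radiate \cite{Th}. To obtain embedded strings we then pull the coinciding strands of $a$ apart, by a distance large enough to prevent collisions, and in directions chosen so that the interference survives.

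Section \ref{S:2} recalls the orthogonal gauge and the formula for $\Gamma$. Section \ref{S:3} gives a first, short counterexample. The embedded examples are built in Section \ref{S:4}, and positivity is proved in Section \ref{S:5}.

\section{The radiation rate in the orthogonal gauge}\label{S:2}

A \emph{loop} of length $L$ is a pair $(a,b)$ of $L$-periodic Lipschitz maps $\R\to\R^3$ with $|a'|=|b'|=1$ almost everywhere. It describes the string
\begin{equation}\label{string}
\gamma(t,\sigma)=\frac{a(t+\sigma)+b(t-\sigma)}2,\qquad \sigma\in\R/L\Z ,
\end{equation}
and every closed Nambu--Goto string has this form in its rest frame \cite{VS}. We use the sign convention of the physics literature; the curve called $b$ in \cite{JNO} is our $b(-\,\cdot)$.

We write $K_a\subset\S^2$ for the essential range of $a'$, and call the loop \emph{cuspless} if $K_a\cap K_b=\emptyset$. Since $\gamma_\sigma=\frac12(a'-b')$, a $C^1$ loop is cuspless exactly when $(t,\sigma)\mapsto(t,\gamma(t,\sigma))$ is a timelike immersion. The loop is \emph{non-self-intersecting} if $\gamma(t,\cdot)$ is injective for every $t$, that is, if
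\begin{equation}\label{nsi}
a(u+\Delta)-a(u)\ne b(v)-b(v-\Delta)\qquad\text{for all }u,v\in\R,\quad 0<\Delta\le L/2 .
\end{equation}

Given $k\in\S^2$, choose a positive orthonormal basis $(e_1,e_2,k)$ and set $e=e_1+ie_2$. The dot product is extended bilinearly to complex vectors. For $\nu\in\frac{2\pi}L\Z$ define
\begin{equation}\label{defI}
I_a(\nu,k):=\frac1L\int_0^L e\cdot a'(u)\,e^{i\nu(u-k\cdot a(u))}\,du .
\end{equation}
The modulus of $I_a$ does not depend on the choice of $e_1,e_2$.

The Fourier transform of the stress tensor of \eqref{string} factorizes. Inserting it in Weinberg's formula \cite[\S10.4]{We}, one finds the power radiated per unit solid angle, in direction $k$ and in the harmonic $n\ge1$, to be
\[
8\pi G\mu^2n^2\big(|A_1B_1-A_2B_2|^2+|A_1B_2+A_2B_1|^2\big),
\]
see \cite{Bu,GV,VS}. Here $A_j$ is the integral \eqref{defI} with $e_j$ in place of $e$ and $\nu=2\pi n/L$, and $B_j$ is the same integral for $b$. The bracket equals half the sum of $|(A_1\pm iA_2)(B_1\pm iB_2)|^2$ over the two signs. Hence
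\begin{equation}\label{Gamma}
\Gamma(a,b)=4\pi\sum_{n\ne0}n^2\int_{\S^2}\Big|I_a\Big(\frac{2\pi n}L,k\Big)\Big|^2\,\Big|I_b\Big(\frac{2\pi n}L,k\Big)\Big|^2\,dk\ \in[0,\infty].
\end{equation}
This is the quantity to which the conjectures of \cite{CA} refer, and we take \eqref{Gamma} as its definition.

The next proposition gathers the standard properties of \eqref{defI}. We write $\Var(a')$ for the variation of $a'$ over one period.

\begin{proposition}\label{prop:basic}
Let $a$ be an $L$-periodic unit speed curve, let $\nu=2\pi n/L$ with $n\in\Z$, and let $d=\dist(k,K_a)$.

{\bf 1}. If $a$ has period $L/M$, with $M\in\mathbb N$, then $I_a(\nu,k)=0$ unless $M$ divides $n$. Moreover, the dilated curve $a(\omega\,\cdot)/\omega$ has amplitude $I_a(\nu,k)$ at frequency $\omega\nu$.

{\bf 2}. $|I_a|\le1$, and $\sum_{n\in\Z}|I_a(2\pi n/L,k)|^2=1$ for all but countably many $k$.

{\bf 3}. If $d>0$ and $n\neq0$, then $|I_a(\nu,k)|\le Cd^{-4}\Var(a')/|n|$.

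{\bf 4}. If $a$ is smooth, $d>0$ and $n\ne0$, then for every $r\in\mathbb N$
\[
|I_a(\nu,k)|\le C_r\,(|\nu|d^4)^{-r},
\]
where $C_r$ depends only on $r$ and on $\|a'\|_{C^r}$, and not on $L$.
\end{proposition}

\begin{proof}
If $a$ has period $L/M$, translating $u$ by $L/M$ multiplies the integrand of \eqref{defI} by $e^{2\pi in/M}$. This and a change of variables give {\bf 1}.

Set $\phi(u)=u-k\cdot a(u)$, so that
\[
\phi'=1-k\cdot a'=\tfrac12|k-a'|^2,\qquad |e\cdot a'|^2=1-(k\cdot a')^2 .
\]
In particular $|I_a|\le 1$. For all but countably many $k$ we have $\phi'>0$ almost everywhere. In the variable $s=\phi(u)$, the numbers $I_a(\nu,k)$ are then the Fourier coefficients of $z=e\cdot a'/\phi'$. Since $|z|^2\,ds=(1+k\cdot a')\,du$ and $a'$ has mean zero, {\bf 2} is Parseval's identity.

If $d>0$, then $\phi'\ge d^2/2$ and $\Var(z)\le Cd^{-4}\Var(a')$, so one integration by parts gives {\bf 3}. After $r$ integrations by parts the integrand is $\nu^{-r}$ times a sum of terms with bounded numerators and with denominators $(\phi')^j$, $j\le 2r$. This gives {\bf 4}.
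\end{proof}

\section{Loops with small radiation rate}\label{S:3}

All our examples are made from a single curve with no pair of antiparallel tangents. Such curves are known to exist (see \cite{GS}). We build one as in \cite{JNO}, by letting the tangent rest at directions whose convex hull contains the origin. Properties {\bf 2} and {\bf 3} below will be used only in Section \ref{S:4}.

\begin{lemma}\label{lem:c}
There is a smooth, simple, unknotted, unit speed closed curve $c$ of period $2\pi$, with tangent $T=c'$ and tangent image $K$, having the following properties.

{\bf 1}. $K\cap(-K)=\emptyset$. The set $K$ consists of three arcs of great circles, and in one period $T$ runs monotonically along each of them twice.

{\bf 2}. $T$ is constant on an interval $[0,s_0]$ with $s_0>0$.

{\bf 3}. There is a smooth $2\pi$-periodic unit vector field $B$ with $B\cdot T=B\cdot T'=0$, such that $c$ and $c+\delta B$ have linking number zero for small $\delta>0$.
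\end{lemma}

\begin{proof}
Let $v_0,\dots,v_3\in\S^2$ be the vertices of a regular tetrahedron, with $v_0$ the north pole. Since $\sum v_j=0$, the vectors
\[
v_0,\ 3v_1,\ v_0,\ 3v_2,\ v_0,\ 3v_3
\]
are the successive edges of a closed hexagon. Its horizontal projection goes once around a triangle, pausing at each vertex while the hexagon rises vertically. So the hexagon is simple and unknotted. Replace a small neighborhood of each corner by a smooth convex arc in the plane of the two adjacent edges, and dilate the result to length $2\pi$. This is $c$, and {\bf 2} holds for a suitable origin of the parameter.

The set $K$ is the union of the meridian arcs from $v_0$ to $v_1,v_2,v_3$. They have longitudes $0,\pm2\pi/3$ and do not reach the south pole. The arcs of $-K$ have longitudes $\pi,\pm\pi/3$ and do not reach the north pole. This proves {\bf 1}.

On each rounded corner let $B$ be a unit normal to its plane. On each straight piece $T'=0$, so we may interpolate $B$ freely among the unit vectors orthogonal to $T$. Inserting full turns there makes the linking number zero.
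\end{proof}

From now on $c$ is fixed, and $d_0:=\dist(K,-K)>0$.

\begin{theorem}\label{thm:simple}
For $M\in\mathbb N$ consider the smooth cuspless loop of length $2\pi$ given by
\[
a(u)=\frac{c(Mu)}M,\qquad b(v)=-\frac{c((M+1)v)}{M+1}.
\]
Then $\Gamma(a,b)=O(M^{-r})$ as $M\to\infty$, for every $r$.
\end{theorem}

\begin{proof}
By conclusion {\bf 1} of Proposition \ref{prop:basic}, only the harmonics $n=jM(M+1)$ contribute to \eqref{Gamma}, and for these
\[
I_a(n,k)\,I_b(n,k)=I_c(j(M+1),k)\,I_{-c}(jM,k).
\]
Every $k$ is at distance at least $d_0/2$ from $K$ or from $-K$. We apply conclusion {\bf 4} to the corresponding factor, and bound the other factor by $1$. For $r\ge2$ this gives
\[
\Gamma(a,b)\le C_rM^4\sum_{j\ne0}j^2(|j|M)^{-2r}\le C_r'M^{4-2r}.\qedhere
\]
\end{proof}

This already disproves the two conjectures. However, nothing in the construction prevents the string from meeting itself, whereas the evidence in \cite{CA} concerns non-self-intersecting loops.

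\section{Non-self-intersecting loops}\label{S:4}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\mathcal K$ be a tame knot type. There is a constant $C$ such that, for every sufficiently large integer $M$, there exists a smooth cuspless loop $(a,b)$ with these properties.

\smallskip
{\bf 1}. The loop is non-self-intersecting, and $\gamma(t,\cdot)$ is a knot of type $\mathcal K$ for every $t$.

\smallskip
{\bf 2}. $\Gamma(a,b)\le C/M$.
\end{theorem}

The curve $b$ will be a very small copy of $-c$. The curve $a$ will go $M$ times around $c$, along strands whose mutual distance exceeds the diameter of $b$. This distance is at least comparable to the wavelength of the radiation, so an arbitrary displacement of the strands would destroy the cancellation used in Theorem \ref{thm:simple}. But near $c(u)$ the strands radiate appreciably only in directions close to $T(u)$. A displacement orthogonal to $T$ hardly changes the phase in those directions, provided that it also preserves arclength to first order. The next lemma supplies such a displacement. We postpone its proof to the end of the section.

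\begin{lemma}\label{lem:braid}
There is $\kappa>0$ such that, for every large $M$, there exists a smooth $2\pi M$-periodic map $w:\R\to\R^3$ satisfying
\begin{gather}
w\cdot T=w'\cdot T=0,\label{w1}\\
|w(u+2\pi l)-w(u)|\ge\kappa/M\qquad\text{for }u\in\R,\ l\in\Z\setminus M\Z.\label{w2}
\end{gather}
Moreover $|w|\le2$, each derivative of $w$ is bounded independently of $M$, and $c+\delta w$ is a knot of type $\mathcal K$ for all $\delta\in(0,\delta_0)$, with $\delta_0>0$ independent of $M$.
\end{lemma}

In the rest of the section $M$ is large, and all constants are independent of $M$, of the direction $k$ and of the frequency. We set
\begin{equation}\label{param}
N=M^{81}+1,\qquad \omega=\frac NM,\qquad \delta=\frac{8M}{\kappa\omega},\qquad L=2\pi M .
\end{equation}
Thus $M$ and $N$ are coprime, $\omega\ge M^{80}$ and $\delta=O(M^{-79})$.

Let $\tilde a=c+\delta w$. By \eqref{w1}, $|\tilde a'|^2=1+\delta^2|w'|^2$. Choose $\lambda=1+O(\delta^2)$ so that $\lambda\tilde a$ has length $L$ over one period, and define the loop by
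\begin{equation}\label{defab}
a(\tau(u))=\lambda\tilde a(u),\qquad \tau(u):=\lambda\int_0^u|\tilde a'|,\qquad b(v)=-\frac{c(\omega v)}\omega .
\end{equation}
Both curves have unit speed and period $L$, and $b$ has period $L/N$. We have
\begin{equation}\label{tau}
\tau'=1+O(\delta^2),\qquad \tau(u)=u+O(M\delta^2)\ \text{ on }[0,L],\qquad a'(\tau(u))=T(u)+O(\delta),
\end{equation}
and each derivative of $a$ is bounded independently of $M$. In particular $K_a$ lies within $C\delta$ of $K$. Since $K_b=-K$, the loop is cuspless.

\begin{proof}[Proof of {\bf 1}]
We show that \eqref{nsi} holds with $\rho b$ in place of $b$, for every $\rho\in[0,1]$. The same argument shows that $a'(u)\ne\rho b'(v)$. Letting $\rho$ decrease from $1$ to $0$ then gives an isotopy from $\gamma(t,\cdot)$ to $a/2$, which has type $\mathcal K$.

Since $c$ is a regular simple curve, there is $c_0>0$ with $|c(u+s)-c(u)|\ge c_0|s|$ for $|s|\le\pi$. Put $C_1=5/c_0$. We claim that
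\begin{equation}\label{sep}
|\tilde a(u')-\tilde a(u)|\ge\frac{\kappa\delta}{2M}=\frac4\omega\qquad\text{whenever }\dist(u'-u,L\Z)\ge C_1\delta .
\end{equation}
Write $u'=u+2\pi l+s$ with $l\in\Z$ and $|s|\le\pi$. If $|s|\ge C_1\delta$, the left side is at least $c_0|s|-4\delta\ge\delta$. Otherwise $l\notin M\Z$, and
\[
\tilde a(u')-\tilde a(u)=sT(u)+\delta\big(w(u+2\pi l)-w(u)\big)+O(\delta^2).
\]
The first two terms are orthogonal by \eqref{w1}. By \eqref{w2} the modulus is therefore at least $\kappa\delta/M-O(\delta^2)$, and \eqref{sep} follows.

Suppose first that $2C_1\delta\le\Delta\le L/2$. By \eqref{tau} and \eqref{sep}, the left side of \eqref{nsi} has modulus at least $4\lambda/\omega$. This exceeds $\pi/\omega$, which bounds the diameter of $\rho b$.

Suppose next that $0<\Delta<2C_1\delta$. Let $Z$ be the closure of the set of all averages of $-\rho T$ over intervals, for $\rho\in[0,1]$. Averages of $-T$ over shrinking intervals accumulate in $-K$, and averages over longer and longer intervals tend to $0$. An average over a nondegenerate bounded interval is a unit vector only if $T$ is constant there. Hence $Z\cap\S^2\subset-K$, and the compact sets $Z$ and $K$ are disjoint. Now
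\[
\frac{\rho b(v)-\rho b(v-\Delta)}\Delta\in Z,\qquad \dist\Big(\frac{a(u+\Delta)-a(u)}\Delta,K\Big)\le C\delta .
\]
For large $M$ the two quotients are different, and so are their limits as $\Delta\to0$.
\end{proof}

\begin{proof}[Proof of {\bf 2}]
By conclusion {\bf 1} of Proposition \ref{prop:basic}, applied to $b$,
\begin{equation}\label{G2}
\Gamma(a,b)=4\pi N^2\sum_{m\ne0}m^2\int_{\S^2}|I_a(m\omega,k)|^2\,|I_{-c}(m,k)|^2\,dk .
\end{equation}
Let $d(k)=\dist(k,K)$ and $U=\{k\in\S^2: d(k)<\omega^{-1/8}\}$. We split \eqref{G2} into three parts.

\smallskip
\noindent{\bf Step 1.} \emph{Directions outside $U$.} Here $\dist(k,K_a)\ge\frac12\omega^{-1/8}$. Conclusion {\bf 4} of Proposition \ref{prop:basic}, with $r=4$, gives $|I_a(m\omega,k)|\le Cm^{-4}\omega^{-2}$. These directions contribute at most $CN^2\omega^{-4}=CM^2\omega^{-2}\le C/M$.

\smallskip
\noindent{\bf Step 2.} \emph{Directions in $U$, and $|m|\ge M$.} For $k\in U$ we have $\dist(k,-K)\ge d_0/2$, and so
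\begin{equation}\label{Jdecay}
|I_{-c}(m,k)|\le C_r|m|^{-r}\qquad\text{for all }m\ne0,\ r\in\mathbb N .
\end{equation}
Taking $r=83$ and using $|I_a|\le1$, we get a contribution of at most $CN^2M^{3-166}\le C/M$.

\smallskip
\noindent{\bf Step 3.} \emph{Directions in $U$, and $0<|m|<M$.} We claim that, for $k\in U\setminus K$,
\begin{equation}\label{key}
|I_a(m\omega,k)|\le C|m|M^2\delta\,\big(1+|\log d(k)|\big).
\end{equation}

Put $\nu=m\omega$ and $\phi(u)=u-k\cdot c(u)$. We substitute $\tau(u)$ for the variable of integration in \eqref{defI}. By \eqref{defab} and \eqref{tau}, on $[0,L]$ we have
\[
\lambda\tilde a'=T+O(\delta),\qquad \tau-\lambda k\cdot\tilde a=\phi-\delta\,k\cdot w+O(M\delta^2).
\]
Since $|\nu|M\delta^2\le C|m|M^2\delta$, it follows that
\begin{equation}\label{expand}
I_a(\nu,k)=\frac1L\int_0^L(e\cdot T)\,e^{-i\nu\delta\,k\cdot w}\,e^{i\nu\phi}\,du+O(|m|M^2\delta).
\end{equation}
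As $M$ does not divide $mN$, conclusion {\bf 1} of Proposition \ref{prop:basic} gives $\int_0^L(e\cdot T)e^{i\nu\phi}\,du=0$. So the integral in \eqref{expand} equals $\int_0^LHe^{i\nu\phi}\,du$, where
\[
H:=(e\cdot T)\big(e^{-i\nu\delta\,k\cdot w}-1\big).
\]

Let $\theta(u)=|k-T(u)|>0$. Because $e\cdot k=0$ and $T\cdot T'=0$,
\[
|e\cdot T|\le\theta,\qquad \phi'=\theta^2/2,\qquad |\phi''|=|(k-T)\cdot T'|\le\theta|T'| .
\]
By \eqref{w1} we also have $k\cdot w=(k-T)\cdot w$ and $k\cdot w'=(k-T)\cdot w'$, so both are $O(\theta)$. Therefore
\[
|H|\le C|\nu|\delta\,\theta^2,\qquad |H'|\le C|\nu|\delta\,(\theta|T'|+\theta^2),
\]
and hence
\[
\Big|\Big(\frac H{\phi'}\Big)'\Big|\le C|\nu|\delta\,\Big(1+\frac{|T'|}\theta\Big).
\]
Both $H/\phi'$ and $e^{i\nu\phi}$ have period $L$, while $|T'|/\theta$ has period $2\pi$. One integration by parts yields
\[
\Big|\frac1L\int_0^LHe^{i\nu\phi}\,du\Big|\le C\delta\Big(1+\int_0^{2\pi}\frac{|T'|}{|k-T|}\,du\Big).
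\]
By property {\bf 1} of Lemma \ref{lem:c}, the last integral equals $2\int_K|k-y|^{-1}\,d\mathcal H^1(y)$. If $y_0$ is a point nearest to $k$ on one of the three arcs, then $|k-y|\ge\max\{d(k),\frac12|y-y_0|\}$ on that arc. So the integral is at most $C(1+|\log d(k)|)$, and \eqref{key} is proved.

The set $\{d<s\}$ has area at most $Cs$ for every $s>0$, so that
\[
\int_U(1+|\log d|)^2\,dk\le C\omega^{-1/8}\log^2\omega .
\]
We now combine \eqref{key}, \eqref{Jdecay} with $r=3$, and the identity $N\delta=8M^2/\kappa$. The remaining part of \eqref{G2} is at most
\[
C(N\delta)^2M^4\,\omega^{-1/8}\log^2\omega\sum_{m\ne0}m^{-2}\le CM^{-2}\log^2M\le C/M .\qedhere
\]
\end{proof}

The conclusion is stable under perturbations, including those that create kinks.

\begin{corollary}\label{cor:poly}
Let $(a,b)$ be a smooth, cuspless, non-self-intersecting loop. Let $(a_j,b_j)$ be loops of the same length, such that $a_j'\to a'$ and $b_j'\to b'$ in $L^\infty$, with $\Var(a_j')$ and $\Var(b_j')$ bounded. Then $\Gamma(a_j,b_j)\to\Gamma(a,b)$, and $(a_j,b_j)$ is non-self-intersecting for large $j$.

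In particular, the infimum of $\Gamma$ over non-self-intersecting loops with $a$ and $b$ polygonal is zero.
\end{corollary}

\begin{proof}
After translations we may assume that $a_j\to a$ and $b_j\to b$ uniformly. Divide both sides of \eqref{nsi} by $\Delta$. For the loop $(a,b)$ their difference is bounded away from zero: for small $\Delta$ because $K_a\cap K_b=\emptyset$, and for the other $\Delta$ by compactness. The quotients for $(a_j,b_j)$ converge uniformly to those for $(a,b)$, so \eqref{nsi} holds for large $j$.

Each $k$ is at distance at least $\frac12\dist(K_a,K_b)$ from one of the two tangent images, say $K_b$. By conclusion {\bf 3} of Proposition \ref{prop:basic}, $n^2|I_{b_j}|^2\le C$ uniformly in $n$, in such $k$ and in large $j$. The sequences $(|I_{a_j}|^2)_{n\in\Z}$ converge termwise to $(|I_a|^2)_{n\in\Z}$. For almost every $k$ they all have sum $1$, as does the limit, so they converge in $\ell^1$. Thus the sums over $n$ in \eqref{Gamma} are uniformly bounded and converge for almost every $k$, and dominated convergence applies.

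For the last assertion, take for $a_j,b_j$ finer and finer equally spaced inscribed polygons of a loop from Theorem \ref{thm:main}, dilated to length $L$ and parametrized by arclength.
\end{proof}

\begin{remark}\rm
Our estimates for $I_a$ and $I_b$ are unchanged when the sign of either frequency is reversed. The same loops therefore make small every expression obtained from \eqref{Gamma} by such a reversal. This covers the emission of Goldstone bosons \cite{VV2}, whose angular distribution is proportional to $n^2|A_1B_2-A_2B_1|^2$.
\end{remark}

\begin{remark}\rm
We have not optimized the exponent in \eqref{param}, nor computed the first $M$ for which $\Gamma$ drops below \eqref{aco}. The examples are very special, and they do not conflict with the values near $50$ found for typical loops in simulations \cite{CA,BO}.
\end{remark}

It remains to construct the displacement $w$.

\begin{proof}[Proof of Lemma \ref{lem:braid}]
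By Alexander's theorem \cite{Bi}, $\mathcal K$ is the closure of a braid on some number $p$ of strands. Realize this braid by smooth disjoint motions of the points $(1,0),\dots,(p,0)$ within the rectangle $[\frac12,p+\frac12]\times[-1,1]$.

For $M>p$ we move the $M$ points $(j/M,0)$, $1\le j\le M$, in two stages. First, the leftmost $p$ points perform the given braid, scaled by $1/M$. Second, the point at $(1,0)$ rises to $(1,1)$, travels horizontally to $(p/M,1)$, and descends to $(p/M,0)$. During the horizontal part, the points at $(j/M,0)$ with $p\le j<M$ slide to the right by $1/M$.

We parametrize these motions smoothly by $s\in[0,2\pi]$, so that they are constant outside a compact subinterval of $(0,s_0)$. This can be done with derivatives bounded independently of $M$. The points stay in the disc of radius $2$, and at mutual distance at least $\kappa/M$ for a fixed $\kappa>0$.

The second stage contributes each of the braid generators with indices $p,\dots,M-1$ exactly once. They can be removed by Markov moves, starting from the last. So the closure of the resulting braid is again $\mathcal K$, and in particular its permutation is an $M$-cycle. Following the strands one after another gives a smooth $2\pi M$-periodic map $(y_1,y_2):\R\to\R^2$. We set
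\[
w=y_1B+y_2\,T\times B .
\]
Clearly $w\cdot T=0$. Also $w\cdot T'=0$, because $B\cdot T'=0$, and $y_2=0$ wherever $T'\ne0$. Differentiating the first identity gives \eqref{w1}. The parameters $u$ and $u+2\pi l$ belong to different strands when $l\notin M\Z$, which gives \eqref{w2}.

Finally, $c$ is unknotted and the framing $B$ has linking number zero. Hence $c+\delta w$ is the usual closure of the braid, as soon as $2\delta$ is less than the radius of a tubular neighborhood of $c$.
\end{proof}

\section{Positivity of the radiation rate}\label{S:5}

We conclude by showing that the infimum is not attained, with no assumption on regularity, cusps or self-intersections.

\begin{theorem}\label{thm:pos}
Every loop satisfies $\Gamma(a,b)>0$.
\end{theorem}

We normalize $L=2\pi$. For $n\ne0$ let $\rho_n^a$ be the image under $a$ of the complex measure $e^{inu}\,du$ on $\R/2\pi\Z$. The following lemma adapts the classical description of nonradiating sources \cite{DW} to a current carried by a curve.

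\begin{lemma}\label{lem:rellich}
If $I_a(n,k)=0$ for all $k\in\S^2$, then $\rho_n^a=0$.
\end{lemma}

\begin{proof}
Write $\rho=\rho^a_n$, and let $J$ be the image under $a$ of the vector measure $a'(u)e^{inu}\,du$. Integration by parts gives $\dv J=in\rho$. Consider the compactly supported distribution
\[
S=n^2J+\nabla\dv J-n\curl J .
\]
We use the Fourier transform $\hat J(\xi)=\int e^{-i\xi\cdot x}\,dJ$. For every complex vector $y$ we have $y-(k\cdot y)k-ik\times y=(e\cdot y)\,\bar e$. Therefore
\[
\hat S(nk)=n^2\big(e\cdot\hat J(nk)\big)\,\bar e=2\pi n^2I_a(n,k)\,\bar e=0\qquad\text{for all }k\in\S^2 .
\]
Let $\Phi(x)=e^{i|n||x|}/(4\pi|x|)$ and $F=\Phi*S$. Then $-(\Delta+n^2)F=S$, and
\[
F(x)=\Phi(x)\,\hat S\big(|n|x/|x|\big)+O(|x|^{-2})=O(|x|^{-2})\qquad\text{as }|x|\to\infty .
\]
Rellich's lemma \cite[Chapter 2]{CK} states that a solution of the Helmholtz equation outside a ball vanishes there if $\int_{|x|=R}|F|^2\to0$ as $R\to\infty$. So $F=0$ outside a ball.

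Away from the curve $a(\R)$ the field $F$ is real analytic. The curve has finite length, so its complement is connected, and $F=0$ on the whole complement. On the other hand,
\[
F=n^2\,\Phi*J+in\,\nabla\Phi*\rho-n\curl(\Phi*J)
\]
is locally integrable, because $\Phi$ and $\nabla\Phi$ are, and $J$ and $\rho$ are finite measures with compact support. Hence $F=0$ as a distribution, and $S=0$. Taking the divergence gives $(\Delta+n^2)\rho=0$. Since $\rho$ has compact support, $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By the area formula, the fibre $a^{-1}(x)\subset\R/2\pi\Z$ is finite for $\mathcal H^1$-almost every $x\in a(\R)$, and $\rho^a_n$ has density
\[
f^a_n(x)=\sum_{u\in a^{-1}(x)}e^{inu}
\]
with respect to $\mathcal H^1$ on $a(\R)$. The same holds for $b$.

Let $x\in a(\R)$ and $y\in b(\R)$ have finite fibres. By Dirichlet's theorem on simultaneous approximation, there is $n\ge1$ such that $\cos nu>0$ for all $u\in a^{-1}(x)\cup b^{-1}(y)$. Then $f_n^a(x)f_n^b(y)\ne0$. Thus the countably many sets $\{f^a_n\ne0\}\times\{f^b_n\ne0\}$ cover almost all of $a(\R)\times b(\R)$, and one of them has positive product measure.

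For that $n$, both $\rho_n^a$ and $\rho_n^b$ are nonzero. By Lemma \ref{lem:rellich}, neither $|I_a(n,\cdot)|^2$ nor $|I_b(n,\cdot)|^2$ vanishes identically. These functions are real analytic on $\S^2$, so their product is positive almost everywhere. Hence the $n$-th term of \eqref{Gamma} is positive.
\end{proof}

As a consequence, the first conjecture of \cite{CA} does hold among loops of bounded total curvature.

\begin{corollary}
For $V\ge2\pi$, let $\Gamma_V$ be the infimum of $\Gamma$ over the loops with $\Var(a'),\Var(b')\le V$. Then $\Gamma_V$ is attained and positive, and $\Gamma_V=O(V^{-r})$ as $V\to\infty$ for every $r$.
\end{corollary}

\begin{proof}
The class contains pairs of circles, so it is not empty. Normalize a minimizing sequence by $L=2\pi$ and $a(0)=b(0)=0$. By Helly's theorem, along a subsequence the derivatives converge almost everywhere to those of a loop in the same class. The amplitudes \eqref{defI} then converge pointwise, and by Fatou's lemma the limit is a minimizer. Its rate is positive by Theorem \ref{thm:pos}. The decay follows from Theorem \ref{thm:simple}, whose loops satisfy $\Var(a'),\Var(b')\le CM$.
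\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Allen and P. Casper, Closed-form expression for the gravitational radiation rate from cosmic strings, \emph{Phys. Rev. D} 50 (1994), 2496.

\bibitem{ACO} B. Allen, P. Casper and A. Ottewill, Analytic results for the gravitational radiation from a class of cosmic string loops, \emph{Phys. Rev. D} 50 (1994), 3703.

\bibitem{An} M. R. Anderson, \emph{The Mathematical Theory of Cosmic Strings}, Institute of Physics Publishing, 2003.

\bibitem{Bi} J. S. Birman, \emph{Braids, Links, and Mapping Class Groups}, Princeton University Press, 1974.

\bibitem{BO} J. J. Blanco-Pillado and K. D. Olum, Stochastic gravitational wave background from smoothed cosmic string loops, \emph{Phys. Rev. D} 96 (2017), 104046.

\bibitem{Bu} C. J. Burden, Gravitational radiation from a particular class of cosmic strings, \emph{Phys. Lett. B} 164 (1985), 277.

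\bibitem{CA} P. Casper and B. Allen, Gravitational radiation from realistic cosmic string loops, \emph{Phys. Rev. D} 52 (1995), 4337.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, Springer, 1992.

\bibitem{DV} T. Damour and A. Vilenkin, Gravitational wave bursts from cusps and kinks on cosmic strings, \emph{Phys. Rev. D} 64 (2001), 064008.

\bibitem{DW} A. J. Devaney and E. Wolf, Radiating and nonradiating classical current distributions and the fields they generate, \emph{Phys. Rev. D} 8 (1973), 1044.

\bibitem{GV} D. Garfinkle and T. Vachaspati, Radiation from kinky, cuspless cosmic loops, \emph{Phys. Rev. D} 36 (1987), 2229.

\bibitem{GS} M. Ghomi and B. Solomon, Skew loops and quadric surfaces, \emph{Comment. Math. Helv.} 77 (2002), 767.

\bibitem{JNO} R. L. Jerrard, M. Novaga and G. Orlandi, On the regularity of timelike extremal surfaces, \emph{Commun. Contemp. Math.} 17 (2015), 1450048.

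\bibitem{KT} T. W. B. Kibble and N. Turok, Self-intersection of cosmic strings, \emph{Phys. Lett. B} 116 (1982), 141.

\bibitem{NT} L. Nguyen and G. Tian, On smoothness of timelike maximal cylinders in three-dimensional vacuum spacetimes, \emph{Class. Quantum Grav.} 30 (2013), 165010.

\bibitem{Th} J. J. Thomson, The magnetic properties of systems of corpuscles describing circular orbits, \emph{Phil. Mag.} 6 (1903), 673.

\bibitem{VV1} T. Vachaspati and A. Vilenkin, Gravitational radiation from cosmic strings, \emph{Phys. Rev. D} 31 (1985), 3052.

\bibitem{VS} A. Vilenkin and E. P. S. Shellard, \emph{Cosmic Strings and Other Topological Defects}, Cambridge University Press, 1994.

\bibitem{VV2} A. Vilenkin and T. Vachaspati, Radiation of Goldstone bosons from cosmic strings, \emph{Phys. Rev. D} 35 (1987), 1138.

\bibitem{We} S. Weinberg, \emph{Gravitation and Cosmology}, Wiley, 1972.

\end{thebibliography}

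\end{document}
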